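\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\U}{U_q(X_N^{(r)})}
\newcommand{\g}{{\bf g}}
\newcommand{\kk}{{\bf k}}
\newcommand{\jj}{{\bf j}}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\Sh}{{\cal S}}
\newcommand{\al}{\alpha}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Free Fields and Vertex Operators for\\ Quantum Affine Algebras at Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a free field realization of every quantum affine algebra $\U$, untwisted or twisted, at every level. The Drinfeld currents are finite sums of normally ordered products of free fields, and every irreducible highest weight module is a subquotient of one of the resulting Fock modules. Away from the critical level we bosonize $q$-vertex operators of types I and II for all fundamental modules.
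\end{abstract}

\section{Introduction}

The $q$-vertex operators of I.~Frenkel and Reshetikhin \cite{FR} map a highest weight module of a quantum affine algebra to the tensor product of another such module with a finite dimensional one. Their correlation functions solve the quantum Knizhnik--Zamolodchikov equations. The Kyoto school used their traces to compute the correlation functions of solvable lattice models \cite{DFJMN,JMMN}. For such computations one first writes the algebra, and then the vertex operators, in terms of free fields.

At level one this can be done with the vertex representations of \cite{FJ,J}. The vertex operators of twisted types were bosonized in this way by Jing and Misra \cite{JM}, whose paper is our starting point and surveys the earlier untwisted cases.

For affine Lie algebras there is no restriction on the level or on the type, by the work of Wakimoto \cite{W}, Feigin and E.~Frenkel \cite{FF}, and Szczesny \cite{Sz}. A $q$-analogue was found for $A_1^{(1)}$ in \cite{Sh,Ma,KQS}, for $A_n^{(1)}$ by Awata, Odake and Shiraishi \cite{AOS}, and for the superalgebras of type $A$ by Kojima \cite{Ko}. It led to the discovery of the deformed $W$-algebras \cite{EFR}. These formulas were written down and checked directly. To our knowledge no realization at arbitrary level has been published for the other untwisted types, or for any twisted type.

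In this paper we construct one for all types $X_N^{(r)}$ by a single method (Theorems \ref{T:main} and \ref{T:fock}). In the untwisted case it uses $\dim\g$ bosons, as does the bosonized form of the classical realization. Type $A_{2n}^{(2)}$ also requires neutral fermions, like those of \cite{Bn}. At noncritical level we then realize vertex operators of both types for every fundamental module (Theorem \ref{T:vo}). As at level one, an extremal component is a single exponential. We do not construct screening operators, so the vertex operators obtained are those which need no screening charge.

Section 2 recalls the Drinfeld realization and prepares the shuffle algebra and the finite dimensional modules. Section 3 contains the free field realization, and Section 4 the vertex operators.

The currents $x_i^+(z)$ are simple sums along a reduced word. The difficulty lies in $x_i^-(z)$. Instead of guessing its terms, we obtain it from the ratio of two matrix coefficients of an operator on a fundamental module. Its Serre relations then follow from an argument with tensor products and are never expanded.

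The model for this comes from finite type: Feigin's homomorphism to a quantum torus and Berenstein's treatment of it by group-like elements \cite{Ber}, the twist map of \cite{BZ}, Kashaev's embedding of a Drinfeld double in two Heisenberg doubles \cite{Ka}, and the quantum torus realizations of $U_q(\g)$ in \cite{SS,Ip,GS}. The passage from cluster coordinates to vertex operators has been advocated by M.~Bershtein and his collaborators under the name of chiralization. The description of correlation functions of currents by Feigin--Odesskii shuffle algebras is due to Enriquez \cite{En}.

\section{Quantum affine algebras $\U$}

Throughout, $q$ is an indeterminate and $\kk$ is an algebraically closed field containing ${\bf C}(q)$. Let $\g$ be the simple Lie algebra of type $X_N$. Let $B_{ij}$ be the scalar products of its simple roots, the short roots having square length $2$. Fix a diagram automorphism $\sigma$ of order $r\in\{1,2,3\}$, a primitive $r$th root of unity $\omega$, and a set $I$ of representatives of the $\sigma$-orbits of nodes. Put $r_i=r$ if $\sigma i=i$ and $r_i=1$ otherwise, and let $I_m=\{i\in I: r_i\mid m\}$. We call $i$ {\it special} if $B_{i,\sigma i}=-1$, and {\it ordinary} otherwise. Only $A_{2n}^{(2)}$ has a special node.

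The fixed subalgebra of $\g$ has simple roots $\al_i$ $(i\in I)$ with $(\al_i,\al_j)=\sum_{s=0}^{r-1}B_{i,\sigma^sj}$. Let $W$ be its Weyl group, $w_0$ the longest element, and $q_i=q^{(\al_i,\al_i)/2}$. Define
\[
g_{ij}(u)=\prod_{s=0}^{r-1}\frac{q^{B_{i,\sigma^sj}}-\omega^su}{1-q^{B_{i,\sigma^sj}}\omega^su}
=q^{(\al_i,\al_j)}\exp\sum_{m>0}c_{ij}(m)u^m ,
\]
always expanded in powers of its argument. We have $g_{ij}=g_{ji}$, and $g_{ij}(u)g_{ij}(1/u)=1$ as rational functions. The matrix $(c_{ij}(m))_{i,j\in I_m}$ is invertible, since up to normalization it is the $q^m$-Cartan matrix of $\g$ on an eigenspace of $\sigma$. Put $\delta_i(u)=\sum_{m\in r_i{\bf Z}}u^m$.

We write $U$ for $\U$ without the degree operator.

\begin{theorem}{\rm\cite{Dr,Be,Da2}}
The algebra $U$ is generated by a central invertible element $\gamma$ and the coefficients of
\[
x_i^\pm(z)=\sum_{m\in r_i{\bf Z}}x_{i,m}^\pm z^{-m},\qquad
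\psi_i^\pm(z)=K_i^{\pm1}\exp\sum_{0<m\in r_i{\bf Z}}h_{i,\pm m}z^{\mp m}\qquad(i\in I).
\]
The defining relations are $[\psi_i^\pm(z),\psi_j^\pm(w)]=0$,
\begin{gather}
\psi_i^+(z)\psi_j^-(w)=g_{ij}(w/z)\,g_{ij}(\gamma^2w/z)^{-1}\,\psi_j^-(w)\psi_i^+(z),\label{R1}\\
\begin{gathered}
\psi_i^+(z)x_j^+(w)=g_{ij}(w/z)\,x_j^+(w)\psi_i^+(z),\\
x_i^+(z)\psi_j^-(w)=g_{ij}(w/z)\,\psi_j^-(w)x_i^+(z),
\end{gathered}\label{R2}\\
\begin{gathered}
\psi_i^+(z)x_j^-(w)=g_{ij}(\gamma w/z)^{-1}x_j^-(w)\psi_i^+(z),\\
x_i^-(z)\psi_j^-(w)=g_{ij}(\gamma w/z)^{-1}\psi_j^-(w)x_i^-(z),
\end{gathered}\label{R3}\\
[x_i^+(z),x_j^-(w)]=\delta_{ij}\bigl(\delta_i(\gamma w/z)\psi_i^+(z)-\delta_i(\gamma z/w)\psi_i^-(z)\bigr),\label{R4}
\end{gather}
together with homogeneous relations (quadratic and Serre relations) among the $x^+$ alone and among the $x^-$ alone, in which $\gamma$ does not appear.
\end{theorem}

Our $\psi_i^\pm(z)$ are the usual series evaluated at $\gamma^{\mp1/2}z$, and we have multiplied $x_i^-$ by a constant. The $x^\pm_{i,0}$ are multiples of the Chevalley generators $e_i,f_i$, and $e_0$ has positive degree when $\deg x^\pm_{i,m}=\deg h_{i,m}=m$. Let $U^\pm$ be the subalgebra generated by the $x^\pm_{i,m}$. By the triangular decomposition \cite{Be,Da2}, the multiplication $\kk[K_i^{\pm1},h_{i,m}]\otimes U^\pm\to U$ is injective at $\gamma=1$. At $\gamma=1$ there are also linear combinations $H_{j,m}$ $(m\ne0,\ j\in I_m)$ of the $h_{i,m}$ with
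\[
[H_{j,m},x_{i,l}^\pm]=\pm\delta_{ij}\,x^\pm_{i,l+m}.
\]

We shall handle the quadratic and Serre relations through the functionals which vanish on them. Let $T$ be the free algebra on the coefficients of $y_j(z)=\sum_{m\in r_j{\bf Z}}y_{j,m}z^{-m}$ $(j\in I)$. For a sequence of colours $\jj=(j_1,\dots,j_p)$ put $y_\jj=y_{j_1}(z_1)\cdots y_{j_p}(z_p)$. Its weight is $\sum\al_{j_a}$. Consider linear functionals on $T$ whose values on the $y_\jj$ lie in
\[
R_p=\kk[[z_2/z_1,\dots,z_p/z_{p-1}]][z_1^{\pm1},\dots,z_p^{\pm1}].
\]
For each choice of sign they have an associative product
\begin{equation}\label{E:shuffle}
(\ell*\ell')(y_\jj)=\sum_{A\sqcup A'=\{1,\dots,p\}}\ell(y_A)\,\ell'(y_{A'})
\prod_{a<b,\ a\in A',\ b\in A}g_{j_aj_b}(z_b/z_a)^{\pm1},
\end{equation}
where $y_A$ is the subword of $y_\jj$ indexed by $A$. Let $\Sh^\pm$ be the algebra generated by the functionals $[i,m]$ $(m\in r_i{\bf Z})$ of weight $\al_i$ which send $y_i(z)$ to $z^m$. Thus
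\begin{equation}\label{E:word}
([i_1,m_1]*\cdots*[i_p,m_p])(y_\jj)=\sum_\pi\prod_az_a^{m_{\pi(a)}}
\prod_{a<b,\ \pi(a)>\pi(b)}g_{j_aj_b}(z_b/z_a)^{\pm1},
\end{equation}
the sum being over the permutations with $i_{\pi(a)}=j_a$ for all $a$.

By a {\it symmetric polynomial} we mean a Laurent polynomial in the $z_a^{r_{j_a}}$ which is symmetric in the variables of each colour. It makes sense for all $\jj$ of a given weight at once. Such polynomials are generated by the power sums $p_{j,m}=\sum_{j_a=j}z_a^m$, $0\ne m\in r_j{\bf Z}$. Formula (\ref{E:word}) shows the following.
\begin{itemize}
\item[(S1)] $\Sh^\pm$ is stable under multiplication by symmetric polynomials and under a common rescaling of the $z_a$.
\item[(S2)] $\Sh^\pm$ is stable under the anti-automorphism $y_j(z)\mapsto y_j(1/z)$ of $T$.
\item[(S3)] Multiplication by $\prod_{a<b}g_{j_aj_b}(z_b/z_a)^{-1}$ maps $\Sh^+$ onto $\Sh^-$.
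\end{itemize}
The next statement is the well-known existence of the Drinfeld pairing.

\begin{prop}\label{P:pair}
Suppose that $u\in T$ vanishes under $y_{j,m}\mapsto x^\pm_{j,m}$. Then every element of $\Sh^\pm$ vanishes on $u$.
\end{prop}

\pf Take the upper sign and $\gamma=1$. Commute $u$ with $x_j^-(w)$ and move the $\psi_j^\pm(w)$ to the left. The result is $\psi_j^+(w)u'(w)-\psi_j^-(w)u''(w)$ with $u'\in T((w^{-1}))$ and $u''\in T((w))$. By (\ref{R2}) and (\ref{E:shuffle}), $([j,m]*\ell)(u)$ is the coefficient of $w^{-m}$ in $\ell(u''(w))$. The two terms contain different powers of $K_j$, so $u''(w)$ vanishes in $U^+$. Induction on the length of $u$ finishes the proof. The lower sign is the same.\qed

We now turn to finite dimensional modules. Consider operators satisfying all the relations up to (\ref{R4}), with $\gamma=1$, on a finite dimensional space $V$ over an extension of $\kk$. We call $V$ {\it cyclic} if it is generated by a vector $v_-$ of integral weight $\mu$ which is killed by the $x^-_{j,m}$ and is an eigenvector of the $\psi_j^\pm(w)$. Eigenvalues on a vector $v$ are written $\psi_j^\pm(w;v)$. We abbreviate
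\[
\tilde x_j(w)=q^{-(\al_j,\mu)}x_j^+(w),\qquad \beta_j(w)=\psi_j^+(w)/\psi_j^+(w;v_-).
\]

\begin{prop}\label{P:act}
On a cyclic module, $[i,m]\mapsto x^-_{i,m}$ extends to an action of $\Sh^+$. For $\ell\in\Sh^+$ we have $[H_{j,m},\ell]=-p_{j,m}\ell$ and
\begin{equation}\label{E:comm}
[x_j^+(w),\ell]=\psi_j^+(w)\,\ell(y_j(w)\,\cdot\,)-\ell(\,\cdot\,y_j(w))\,\psi_j^-(w).
\end{equation}
\end{prop}

\pf Let $u$ be a homogeneous linear combination of words in the $x^-_{i,m}$, and let $\ell$ be the corresponding element of $\Sh^+$. Commute $x_j^+(w)$ with $u$, moving $\psi_j^+(w)$ to the left and $\psi_j^-(w)$ to the right. This gives $\psi_j^+(w)u'(w)-u''(w)\psi_j^-(w)$. By (\ref{R3}) and (\ref{E:word}), $u'$ and $u''$ correspond to $\ell(y_j(w)\,\cdot\,)$ and $\ell(\,\cdot\,y_j(w))$.

If $\ell=0$, they act as zero by induction on the length. Then $u$ commutes with all $x_j^+(w)$ and kills $v_-$, so it acts as zero. Hence the action is well defined, and both formulas follow.\qed

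Put $\hat q_i=q_i$ for ordinary $i$ and $\hat q_i=q$ for special $i$. The {\it fundamental module} $V_i(z)$ is the simple $U$-module with $\gamma=1$ and with a lowest vector $v_-$ such that
\begin{equation}\label{E:fund}
\psi_i^\pm(w;v_-)=\frac{\hat q_i^{-1}w^{r_i}-\hat q_iz^{r_i}}{w^{r_i}-z^{r_i}},\qquad
\psi_j^\pm(w;v_-)=1\quad(j\ne i).
\end{equation}
It is finite dimensional \cite{CP}. It arises from $V_i(1)$ on multiplying the elements of degree $m$ by $z^m$, so $z$ may be a variable. If $r_i>1$ there is an isomorphism $V_i(\omega z)\simeq V_i(z)$ fixing $v_-$. Simplicity and (\ref{R4}) give
\begin{equation}\label{E:v1}
\tilde x_j(w)v_-=\delta_{ij}\,\delta_i(z/w)\,v_1,\qquad \beta_j(w)v_1=g_{ij}(z/w)\,v_1,
\end{equation}
where $v_1=\tilde x_{i,0}v_-$ spans its weight space.

For $\jj=(j_1,\dots,j_p)$ let $V_\jj=V_{j_1}(z_1)\otimes\cdots\otimes V_{j_p}(z_p)$, over the field of fractions of $R_p$. A superscript $(a)$ refers to the $a$th factor. Let $v_-=\bigotimes v_-^{(a)}$, of weight $\mu=\sum\mu^{(a)}$. We use the Drinfeld coproduct (cf.\ \cite{He1}) with a scalar correction:
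\begin{gather*}
\psi_j^\pm=\prod_a\psi_j^{\pm(a)},\qquad
x_j^+=\sum_a\lambda_{j,a}\,x_j^{+(a)}\prod_{b>a}\psi_j^{+(b)},\qquad
x_j^-=\sum_a\lambda_{j,a}^{-1}\,x_j^{-(a)}\prod_{b<a}\psi_j^{-(b)},\\
\lambda_{j,a}(w)=q^{(\al_j,\mu-\mu^{(a)})}\prod_{b>a}\psi_j^+(w;v_-^{(b)})^{-1}.
\end{gather*}
All series here have argument $w$, and their modes have entries in $R_p$. The relations up to (\ref{R4}) hold. In (\ref{R4}) the cross terms vanish by (\ref{R2}) and (\ref{R3}), and the diagonal terms telescope. The correction is chosen so that
\begin{equation}\label{E:tensor}
\beta_j(w)=\prod_a\beta_j^{(a)}(w),\qquad
\tilde x_j(w)=\sum_a\tilde x_j^{(a)}(w)\prod_{b>a}\beta_j^{(b)}(w).
\end{equation}
The weights of $V_\jj$ lie in the convex hull of $W\mu$. Those in $W\mu$ have multiplicity one, and they occur in the cyclic submodule $V'_\jj$ generated by $v_-$.

\begin{prop}\label{P:sing}
A vector of $V_\jj$ killed by all $\tilde x_j(w)$ has weight $w_0\mu$.
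\end{prop}

\pf On $V_i(1)$ the $x^+_{j,m}$ are linearly dependent. Commuting with the $H_{j,m}$ shows that they satisfy a linear recurrence. So there is a polynomial $f\ne0$ over $\kk$ such that $f(w/z_a)$ kills the $a$th term of $\tilde x_j(w)$ in (\ref{E:tensor}). The $f(w/z_a)$ are pairwise coprime Laurent polynomials in $w$. Hence each term kills the vector separately.

The term $a=p$ shows that the last tensor factor is the highest vector. On it $\beta_j^{(p)}$ is an invertible scalar series, and we continue with $a=p-1$, and so on.\qed

\section{Arbitrary level realizations of $\U$}

Fix $\gamma\in\kk^\times$ and a reduced expression $w_0=s_{i_1}\cdots s_{i_L}$. Put $k'=2L+1-k$ and $i_{k'}=i_k$. We define an algebra $\A$ with the following generators:
\begin{itemize}
\item bosons $b_{k,m}$ $(1\le k\le2L,\ 0\ne m\in r_{i_k}{\bf Z})$ and $h_{j,m}$ $(j\in I,\ 0\ne m\in r_j{\bf Z})$;
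\item invertible elements $t_k$ and $K_j$;
\item fermions $\chi_{k,m}$ $(m\in{\bf Z})$ for those $k$ with $i_k$ special.
\end{itemize}
For $m>0$ and $l>k$ the relations are
\begin{gather*}
[b_{l,m},b_{k,-m}]=c_{i_li_k}(m),\qquad [b_{k,m},b_{k,-m}]=c_{i_k}(m),\\
[h_{j,m},b_{k,-m}]=[b_{k,m},h_{j,-m}]=c_{ji_k}(m),\qquad
[h_{i,m},h_{j,-m}]=(1-\gamma^{2m})c_{ij}(m),\\
t_lt_k=q^{(\al_{i_l},\al_{i_k})}t_kt_l,\qquad K_jt_k=q^{(\al_j,\al_{i_k})}t_kK_j,
\end{gather*}
where
\[
\exp\sum_{m>0}c_i(m)u^m=\frac{1-u^{r_i}}{1-q_i^2u^{r_i}}\ \ (i\mbox{ ordinary}),\qquad
\frac{1+qu}{1-q^2u}\ \ (i\mbox{ special}).
\]
The fermions with a given $k$ satisfy $\{\chi_{k,m},\chi_{k,n}\}=((-q)^m+(-q)^{-m})\delta_{m+n,0}$. All other pairs of generators commute. Define $\psi_j^\pm(z)$ as before, and put
\[
Z_k(z)=t_k\exp\Bigl(\sum_{m>0}b_{k,-m}z^m\Bigr)\exp\Bigl(\sum_{m>0}b_{k,m}z^{-m}\Bigr),\qquad
X_k(z)=\chi_k(z)Z_k(z),
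\]
where $\chi_k(z)=\sum\chi_{k,m}z^{-m}$ for special $i_k$ and $\chi_k(z)=1$ otherwise. Then (\ref{R1}) holds, and $X_k$ satisfies (\ref{R2}) in place of $x^+_{i_k}$. For $l>k$ the product $X_k(w)X_l(z)$ has no contractions, and
\begin{equation}\label{E:XX}
X_l(z)X_k(w)=g_{i_li_k}(w/z)\,X_k(w)X_l(z).
\end{equation}
There is an anti-involution $\tau$ of $\A$ which sends $b_{k,m},\chi_{k,m},t_k,h_{j,m},K_j$ to $b_{k',-m},\chi_{k',-m},t_{k'},h_{j,-m},K_j^{-1}$. Thus $\tau X_k(z)=X_{k'}(1/z)$ and $\tau\psi_j^\pm(z)=\psi_j^\mp(1/z)$.

Normal ordering puts negative modes on the left, positive modes on the right, and the $t_k$ in increasing order. The normally ordered monomials $e$ form a basis of $\A=\bigoplus_{n,n'\ge0}\A^-_{-n}\A^0\A^+_{n'}$. Let $\widehat\A$ be the corresponding direct product. Its homogeneous elements span an algebra $\widetilde\A$. A {\it field} is a series $\sum Y_mz^{-m}$, with $Y_m\in\widetilde\A$ of degree $m$, in which only finitely many monomials of $\A^0$ occur.

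Let $Y=(Y_j(z))_{j\in I}$ be a family of fields, $Y_j$ being a series in $z^{r_j}$. Expand
\[
Y_{j_1}(z_1)\cdots Y_{j_p}(z_p)=\sum_e\ell_e(y_\jj)\,e\qquad(p\ge0).
\]
We say that $Y$ is {\it of type} $\Sh^\pm$ if all weight components of the functionals $\ell_e$ lie in $\Sh^\pm$, and we put $\Theta^Y=\sum_e\ell_e\otimes e$. By Proposition \ref{P:pair}, such a family satisfies all relations which hold among the $x_j^\pm(z)$.

\begin{prop}\label{P:sum}
{\rm(a)} Let $Y,Y'$ be of type $\Sh^\pm$. Suppose that the products $Y_j(w)Y'_i(z)$ have no contractions and that $Y'_i(z)Y_j(w)=g_{ij}(w/z)^{\pm1}Y_j(w)Y'_i(z)$. Then $Y+Y'$ is of type $\Sh^\pm$, and $\Theta^{Y+Y'}=\Theta^Y\Theta^{Y'}$.

{\rm(b)} The family which is $X_k$ in colour $i_k$, and zero in the other colours, is of type $\Sh^+$.
\end{prop}

\pf (a) Moving every $Y'$ to the right produces (\ref{E:shuffle}). As there are no contractions, each monomial receives only finitely many terms in each weight.

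(b) Write $i=i_k$. If $r_i>1$, read $z^{r_i}$ for $z$. Let $\Pi$ be the product over $a<b\le p$ of
\[
z_a-q_i^2z_b\quad(i\mbox{ ordinary}),\qquad (z_a-q^2z_b)(z_a+q^{-1}z_b)\quad(i\mbox{ special}).
\]
Let $J$ be the ideal of Laurent polynomials generated by the permutations of $\Pi$. By (\ref{E:word}), the elements of $\Sh^+$ of weight $p\al_i$ are $\Pi^{-1}$ times the antisymmetrizations of the multiples of $\Pi$. These are the $f/\Pi$ with $f\in J$ antisymmetric.

If $i$ is ordinary, the permutations of $\Pi$ have no common zero in the torus, so $J$ is the unit ideal. The claim follows from
\[
\Pi\,X_k(z_1)\cdots X_k(z_p)=\prod_{a<b}(z_a-z_b)\,\no{Z_k(z_1)\cdots Z_k(z_p)}.
\]

If $i$ is special, the contraction of $\chi_k(z)\chi_k(w)$ is $(z^2-w^2)/((z+qw)(z+q^{-1}w))$. By Wick's theorem the coefficients of $\Pi\,X_k(z_1)\cdots X_k(z_p)$ are antisymmetric. They are sums, over the partial matchings $M$ of $\{1,\dots,p\}$, of multiples of
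\[
N_M=\prod_{a<b,\ \{a,b\}\notin M}(z_a+qz_b)(z_a+q^{-1}z_b).
\]
It is enough to check $N_M\in J$ locally at each point of the torus. Within each $(-q)^{\bf Z}$-orbit write the coordinates of the point as $c(-q)^{n_a}$. For each $\{a,b\}\in M$ in that orbit with $n_b=n_a+1$, increase $n_a$ by $2/3$ and decrease $n_b$ by $2/3$. Order the variables so that the modified exponents increase.

In the permutation of $\Pi$ for this order, no factor $z_a-q^2z_b$ vanishes at the point, and neither does any factor belonging to a matched pair. So this permutation divides $N_M$ in the local ring.\qed

For $\ell\in\Sh^+$ of weight $p\al_i$ we write $R_\ell=\Pi\ell/\prod_{a<b}(z_a-z_b)$. It is a symmetric polynomial. Now put
\[
E_j(z)=\sum_{k\le L,\ i_k=j}X_k(z),\qquad E'_j(z)=\sum_{k>L,\ i_k=j}X_k(z).
\]
By (\ref{E:XX}) and Proposition \ref{P:sum}, the families $E$, $E'$ and $E+E'$ are of type $\Sh^+$, and
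\[
\Theta:=\Theta^E=\Theta^{X_1}\cdots\Theta^{X_L}.
\]
On a cyclic module $\Theta$ is a matrix with entries in $\widehat\A$, scalars being extended if necessary. Formula (\ref{E:comm}) becomes
\begin{equation}\label{E:Theta}
[x_j^+(w),\Theta]=\psi_j^+(w)E_j(w)\Theta-\Theta E_j(w)\psi_j^-(w),
\end{equation}
where $x_j^+$ and $\psi_j^\pm$ act on the module. The two terms on the right are Laurent series in $w^{-1}$ and in $w$ respectively, monomial by monomial.

The corner entry of $\Theta$ turns out to be a single exponential. In $V'_\jj$ put $\mu_0=\mu$ and $v^0=v_-$, and for $1\le k\le L$ let
\[
\mu_k=s_{i_k}\mu_{k-1}=\mu_{k-1}+n_k\al_{i_k},\qquad v^k=(x^+_{i_k,0})^{n_k}v^{k-1}.
\]

\begin{prop}\label{P:corner}
There are finite multisets $\Omega_{k,j}\subset\kk^\times$ $(k\le L,\ j\in I)$ with the following property. For each $\jj$ there is a symmetric polynomial $c\ne0$, depending only on the weight of $\jj$, such that for $v_+=c\,v^L$ the coefficient of $v_-$ in $\Theta v_+$ is
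\[
D=\no{\prod_{k=1}^L\ \prod_{b=1}^p\ \prod_{a\in\Omega_{k,j_b}}Z_k(az_b)}.
\]
\end{prop}

\pf Let $M_k$ be the span of the vectors obtained from $v^L$ by applying words in the modes of $x^-_{i_L}$, then of $x^-_{i_{L-1}}$, and so on down to $x^-_{i_{k+1}}$. It is stable under the $x^+_j$, the $\psi_j^\pm$ and $x^-_{i_{k+1}}$. So its weights are symmetric under $s_{i_{k+1}}$, and on each line parallel to $\al_{i_{k+1}}$ the largest one is a weight of $M_{k+1}$. By descending induction they lie in the convex hull of the $y\mu_L$ with $y\le s_{i_{k+1}}\cdots s_{i_L}$ in the Bruhat order. Hence they are $\ge\mu_k$.

The same argument in the dual space shows that only weights $\le\mu_k$ can be carried to $v_-$ by $\Theta^{X_1}\cdots\Theta^{X_k}$. Therefore the coefficient of $v_-$ in $\Theta v^L$ is the ordered product of the coefficients of $v^{k-1}$ in $\Theta^{X_k}v^k$.

Fix $k$, and write $i=i_k$, $n=n_k$. For $\ell\in\Sh^+$ of weight $n\al_i$ put $\ell v^k=\epsilon(\ell)v^{k-1}$. For $\ell_0=[i,0]^{*n}$, the value $\epsilon(\ell_0)$ is a nonzero constant depending only on $i$ and $n$. By Proposition \ref{P:act}, multiplying $\ell$ by $p_{i,m}$ multiplies $\epsilon(\ell)$ by the difference of the eigenvalues of $H_{i,m}$ on $v^k$ and $v^{k-1}$. So there is an unordered $n$-tuple ${\bf a}$ with $\epsilon(f\ell)=f({\bf a})\epsilon(\ell)$ for all symmetric $f$. Let $\Omega_{k,j}$ be this tuple for $V_j(1)$. The eigenvalues are additive over tensor factors, so in general ${\bf a}$ is the union of the $z_b\Omega_{k,j_b}$.

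We claim that, for the functionals $\ell_e$ of $X_k$ in weight $n\al_i$,
\begin{equation}\label{E:eval}
\sum_eR_{\ell_e}({\bf a})\,e=\varrho\,\no{\prod_{a\in{\bf a}}Z_k(a)},
\end{equation}
where $\varrho\ne0$ and $R_{\ell_0}({\bf a})/\varrho$ is a symmetric polynomial in $z_1,\dots,z_p$. For ordinary $i$ this is clear: $\varrho=1$, and $R_{\ell_0}$ is constant for degree reasons.

Let $i$ be special. Extremal weights of fundamental modules pair with $\al_i^\vee$ to $0$ or $\pm2$. In the latter case the classification of \cite{CP} shows that the eigenvalues are those of the three dimensional module of type $A_2^{(2)}$. There the two steps of $x_i^-$ are supported at points of ratio $-q$ (see \cite[Section 2]{JM}). Thus ${\bf a}=(a_1,-qa_1,a_2,-qa_2,\dots)$, where the $a_s$ are multiples of distinct variables $z_b$. At this point $N_M$ vanishes unless $M$ consists of exactly these pairs. This gives (\ref{E:eval}) with
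\[
\varrho=\mbox{const}\cdot\prod_sa_s\prod_{s\ne s'}(a_s+qa_{s'})(a_s-q^2a_{s'}).
\]
Every permutation of $\Pi$ vanishes when three of the variables are $u,-qu,q^2u$, and hence so does $R_{\ell_0}$. Such a triple occurs in ${\bf a}$ when $a_s=-qa_{s'}$ or $a_s=q^2a_{s'}$. So $\varrho$ divides $R_{\ell_0}({\bf a})$, and the claim is proved.

By (\ref{E:eval}) some $R_{\ell'}({\bf a})$ is nonzero. The identity $R_{\ell'}\ell=R_\ell\ell'$ then shows that $\epsilon(\ell)$ is proportional to $R_\ell({\bf a})$. So the $k$th coefficient is (\ref{E:eval}) times $\epsilon(\ell_0)/R_{\ell_0}({\bf a})$. Take for $c$ the product over $k$ of $R_{\ell_0}({\bf a})/(\varrho\,\epsilon(\ell_0))$.\qed

Write $D=D_-\,d\,D_+$, where $D_-$ and $D_+$ are the exponentials of the negative and positive modes and $d=t_1^{n_1}\cdots t_L^{n_L}$. Define
\begin{equation}\label{E:theta}
\theta_\jj=D_-^{-1}\,(\Theta v_+)\,D_+^{-1}\,d^{-1}.
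\end{equation}
Its $v_-$-component is $1$. For $V_i(z)$ we write $\theta_i(z)$, and we define
\[
F_i(z)=\mbox{the $v_1$-component of }\theta_i(z).
\]
This is a field. Since $V_i(\omega z)\simeq V_i(z)$ when $r_i>1$, both $F_i(z)$ and the corresponding $D$ are series in $z^{r_i}$.

\begin{prop}\label{P:F}
{\rm(a)} The vector $\theta=\theta_\jj$ satisfies
\begin{equation}\label{E:key}
\beta_j(w)E_j(w)\theta-\theta E_j(w)=\tilde x_j(w)\theta .
\end{equation}
In particular
\begin{equation}\label{E:EF}
g_{ij}(z/w)E_j(w)F_i(z)-F_i(z)E_j(w)=\delta_{ij}\,\delta_i(z/w).
\end{equation}

{\rm(b)} Let $b$ be a boson mode with $[b,X_k(z)]=f_{i_k}z^mX_k(z)$ for all $k\le L$, where $f_j\in\kk$. Then $[b,F_i(z)]=-f_iz^mF_i(z)$. If $t_k$ is given the weight $\al_{i_k}$, then $F_i(z)$ has weight $-\al_i$.

{\rm(c)} $F_i(z)$ is a finite linear combination of normally ordered products of the fields $Z_k(az)^{\pm1}$, $\chi_k(az)$ $(k\le L,\ a\in\kk^\times)$ and their images under powers of $z\,\partial/\partial z$.
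\end{prop}

\pf (a) Apply (\ref{E:Theta}) to $v_+$, whose weight is $\lambda=w_0\mu$. The $v_-$-component reads
\[
\psi_j^+(w;v_-)E_j(w)D=\psi_j^-(w;v_+)DE_j(w).
\]
Different $X_k$ contribute different monomials in the $t$'s, so this holds for each $X_k$ with $k\le L$ and $i_k=j$. Compare the coefficients of the monomials without nonzero modes. On the left we find a power series in $w^{-1}$ and on the right a power series in $w$, so both are constant. A bar will denote division by the constant term. We obtain
\begin{equation}\label{E:DX}
\begin{gathered}
X_k(w)D_-=\bar\psi_j^+(w;v_-)^{-1}D_-X_k(w),\qquad
D_+X_k(w)=\bar\psi_j^-(w;v_+)^{-1}X_k(w)D_+,\\
d\,t_k=q^{(\al_j,\lambda+\mu)}t_k\,d .
\end{gathered}
\end{equation}
Now multiply (\ref{E:Theta}), applied to $v_+$, by $D_-^{-1}$ on the left and by $D_+^{-1}d^{-1}$ on the right. By (\ref{E:DX}) the result is $q^{(\al_j,\mu)}$ times (\ref{E:key}). For $V_i(z)$ its $v_1$-component is (\ref{E:EF}), by (\ref{E:v1}).

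(b) By Proposition \ref{P:act},
\begin{equation}\label{E:bTheta}
[b,\Theta]=-\Bigl[\sum_jf_jH_{j,m},\Theta\Bigr].
\end{equation}
So the $v_1$-component of $\Theta v_+$ and $D$ are eigenvectors of $[b,\,\cdot\,]$. By (\ref{E:v1}) the first eigenvalue minus the second is $-f_iz^m$. The statement on weights is clear.

(c) In weight $p\al_j$ the $R_\ell$ form an ideal ${\bf s}$ of the ring of symmetric polynomials. Those which act as zero on $V_i(1)$ form a submodule of finite codimension, by Proposition \ref{P:act}. By the Artin--Rees lemma this submodule contains ${\bf s}\cap{\bf m}$ for an ideal ${\bf m}$ of finite codimension. So the action of $\ell$ is a linear function of finitely many derivatives of $R_\ell$ at finitely many points. Apply this to each $\Theta^{X_k}$.\qed

\begin{prop}\label{P:FF}
The family $(F_i(z))_{i\in I}$ is of type $\Sh^+$.
\end{prop}

\pf We first show that
\begin{equation}\label{E:mult}
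\theta_{j_1}(z_1)\cdots\theta_{j_p}(z_p)=\theta_\jj ,
\end{equation}
where on the left the fields are multiplied and the vectors are tensored. Apply (\ref{E:key}) to one factor at a time. By (\ref{E:tensor}), the left side satisfies (\ref{E:key}) in $V_\jj$. The components of weight $w_0\mu$ of both sides are nonzero scalar multiples of $D_-^{-1}D_+^{-1}d^{-1}$.

Subtract from the left side the multiple of the right side which cancels this component. If the difference were nonzero, (\ref{E:key}) would show that a component of maximal weight is killed by all $\tilde x_j(w)$, contrary to Proposition \ref{P:sing}. So the two sides are proportional. Their $v_-$-components are both $1$, which proves (\ref{E:mult}).

Fix a monomial $e$. By (\ref{E:theta}) and Proposition \ref{P:corner}, its coefficient in $\theta_\jj$ is a finite sum of terms
\[
(\mbox{symmetric polynomial})\cdot(\mbox{word in the }x^-_{j,m})(\mbox{word in the }x^+_{j,m})\,v_- .
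\]
Commute the $x^-$ to the right. The coefficients of $\psi_j^\pm(w;v_-)$ are symmetric polynomials. So we get a finite sum of terms $f\,\tilde x_{l_s,m_s}\cdots\tilde x_{l_1,m_1}v_-$ with $f$ symmetric. This expression depends on the weight of $\jj$ but not on its order.

By (\ref{E:v1}), (\ref{E:tensor}) and (\ref{E:word}), the $v_1\otimes\cdots\otimes v_1$-component of such a term is
\[
f\cdot([l_1,m_1]*\cdots*[l_s,m_s])(y_\jj).
\]
By (\ref{E:mult}), the sum of these components is the coefficient of $e$ in $F_{j_1}(z_1)\cdots F_{j_p}(z_p)$. The proposition follows from (S1).\qed

We can now state the realization. Put $F'_i(z)=\tau F_i(1/z)$.

\begin{theorem}\label{T:main}
For every type $X_N^{(r)}$ and every $\gamma\in\k k^\times$, the formulas $\psi_i^\pm(z)\mapsto\psi_i^\pm(z)$ and
\begin{align*}
x_i^+(z)&\mapsto\sum_{1\le k\le2L,\ i_k=i}X_k(z),\\
x_i^-(z)&\mapsto-\psi_i^-(\gamma^{-1}z)F_i(\gamma^{-1}z)-F_i'(\gamma z)\psi_i^+(\gamma z)
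\end{align*}
define a homomorphism $U\to\widetilde\A$ under which the central element takes the value $\gamma$.
\end{theorem}

\pf We already know (\ref{R1}) and (\ref{R2}), and that $E+E'$ is of type $\Sh^+$. Put
\[
P_i(z)=\psi_i^-(\gamma^{-1}z)F_i(\gamma^{-1}z),\qquad P'_i(z)=\tau P_i(1/z)=F_i'(\gamma z)\psi_i^+(\gamma z).
\]
By Proposition \ref{P:F}(b), $F_i$ satisfies (\ref{R2}) with $g_{ij}^{-1}$ in place of $g_{ij}$. Together with (\ref{R1}) this shows that $P_i$ satisfies (\ref{R3}). So does $P_i'$, because $\tau$ interchanges the two relations in (\ref{R3}).

Let $l>L$. By the same proposition, the factors which $t_l$ and $b_{l,m}$ pick up from $\psi_i^-$ and from $F_i$ cancel. Thus $P_i$ commutes with all generators indexed by $l>L$, hence with $E'_j$ and $F'_j$. Applying $\tau$, we see that $P'_i$ commutes with $E_j$. From (\ref{E:EF}) and its image under $\tau$ we get
\[
[E_i(z),P_j(w)]=\delta_{ij}\,\delta_i(\gamma z/w)\psi_i^-(z),\qquad
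[E'_i(z),P'_j(w)]=-\delta_{ij}\,\delta_i(\gamma w/z)\psi_i^+(z).
\]
This proves (\ref{R4}).

It remains to show that $P+P'$ is of type $\Sh^-$. In a product of $P$'s move all the $\psi^-$ to the left. This produces $\prod_{a<b}g_{j_aj_b}(z_b/z_a)^{-1}$, and the product of the $\psi^-$ has symmetric polynomials as coefficients. By Proposition \ref{P:FF}, (S1) and (S3), the family $P$ is of type $\Sh^-$. By (S2), so is $P'$.

The products $P_j(w)P_i'(z)$ have no contractions. Since $F'_i$ commutes with $P_j$, relation (\ref{R3}) gives $P'_i(z)P_j(w)=g_{ij}(w/z)^{-1}P_j(w)P'_i(z)$. Now apply Proposition \ref{P:sum}(a).\qed

As an illustration take $B_2^{(1)}$ or $D_3^{(2)}$, with $\al_1$ long and the word $1212$. Then $F_1(z)=(q^4-1)^{-1}\no{Z_1(z)^{-1}}$, and the four dimensional module $V_2(z)$ gives
\[
F_2(z)=\frac1{q^2-1}\ \no{\Bigl(\frac1{Z_2(z)}+q^{-2}\frac{Z_1(az)}{Z_2(z)Z_3(az)}
+q^{-2}\frac{Z_1(az)Z_2(bz)}{Z_2(z)Z_3(az)Z_4(bz)}\Bigr)}.
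\]
Here $(a,b)=(q^{-2},q^{-4})$ for $B_2^{(1)}$ and $(a,b)=(q^{-1},-q^{-2})$ for $D_3^{(2)}$.

The elements $t_k^{-1}t_{k'}$ $(k\le L)$ commute with each other and with the $K_j$. For $\kappa\in(\kk^\times)^I$ we may therefore form the induced $\A$-module $\F_\kappa$ generated by a vector $|\kappa\rangle$ which is killed by all positive modes and satisfies
\[
K_j|\kappa\rangle=\kappa_j|\kappa\rangle,\qquad t_k^{-1}t_{k'}|\kappa\rangle=-|\kappa\rangle,\qquad
\chi_{k,0}|\kappa\rangle=|\kappa\rangle .
\]
As a space, $\F_\kappa=\A^-\otimes\kk[t_1^{\pm1},\dots,t_L^{\pm1}]$, and $\widetilde\A$ acts on it.

\begin{theorem}\label{T:fock}
The Fock space $\F_\kappa$ is a $U$-module in which $|\kappa\rangle$ is a highest weight vector of weight $(\kappa,\gamma)$. Consequently every irreducible highest weight module of $\U$ is a subquotient of a Fock module.
\end{theorem}

\pf We have $x^+_{i,0}|\kappa\rangle=\sum_{k\le L,\ i_k=i}(t_k+t_{k'})|\kappa\rangle=0$. Also $e_0|\kappa\rangle=0$, because $e_0$ has positive degree.\qed

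In the untwisted case there are $2L+|I|=\dim\g$ bosons. In general, $\A^-$ has the graded dimension $\prod_{m>0}(1-u^m)^{-\dim\g_m}$, where $\g_m$ is the $\omega^m$-eigenspace of $\sigma$ in $\g$. This follows by counting the long and short letters of the reduced word.

\section{Realization of the vertex operators at arbitrary level}

We use the coproduct of \cite{JM}:
\[
\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i\qquad(i\in I\cup\{0\}).
\]
Let $S$ be the antipode. Let $N^\pm$ be the span over $\kk[\gamma^{\pm1}]$ of the nonempty words in the $x^\pm_{i,m}$, and let $U^0$ be generated by the $\psi_i^\pm$ and $\gamma^{\pm1}$. We need the following known formulas, rewritten in our normalization.

\begin{prop}{\rm(\cite[Theorem 2.2]{JM}, \cite{Da1})}\label{P:cop}
We have
\[
\Delta x^+_{i,m}\in x^+_{i,m}\otimes\gamma^m+U\otimes N^+,\qquad
\Delta x^-_{i,m}\in\gamma^m\otimes x^-_{i,m}+N^-\otimes U.
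\]
For $m>0$, modulo $N^-U^0\otimes N^+U^0$,
\[
\Delta h_{i,m}\equiv h_{i,m}\otimes\gamma^m+\gamma^{2m}\otimes h_{i,m},\qquad
\Delta h_{i,-m}\equiv h_{i,-m}\otimes\gamma^{-m}+1\otimes h_{i,-m}.
\]
\end{prop}

We also recall from \cite{FM,He2} how the lowest and highest vectors of a fundamental module are related:
\begin{equation}\label{E:low}
\psi_j^\pm(w;v_-)=\psi_{j^*}^\pm(w/\eta;v_+)^{-1}.
\end{equation}
Here $w_0\al_j=-\al_{j^*}$ and $\eta=\pm q^{r^\vee h^\vee}$, where $h^\vee$ is the dual Coxeter number of $\g$, $r^\vee=\max B_{jj}/2$, and the sign depends only on the type. The critical level is $\gamma^2\eta^2=1$. From now on we assume that the level is {\it noncritical}, meaning that $\gamma\eta$ is not a root of unity.

The next proposition supplies the auxiliary bosons from which the vertex operators are built.

\begin{prop}\label{P:aux}
Let $m\ne0$ and $f,f',f''\in\kk^{I_m}$. There is a linear combination $b$ of the $b_{k,-m}$ and $h_{j,-m}$ with
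\[
[b_{k,m},b]=f_{i_k}\ \ (k\le L),\qquad [b_{k,m},b]=f'_{i_k}\ \ (k>L),\qquad [h_{j,m},b]=f''_j .
\]
\end{prop}

\pf Using $\tau$ we may assume $m>0$. For $V_i(1)$ let $u_j^\pm$ be the coefficient of $w^{\mp m}$ in $\log\bar\psi_j^\pm(w;v_+)$, and put $(Qu)_j=\eta^mu_{j^*}$. By (\ref{E:low}) the corresponding vectors for $v_-$ are $-Q^{\pm1}u^\pm$. As $i$ runs over $I_m$, each of $u^+$ and $u^-$ runs over a basis of $\kk^{I_m}$.

Consider the degree $-m$ parts of $\log D_-$ and of $-\tau\log D_+$, and the combinations of the $h_{j,-m}$. By (\ref{E:DX}) and (\ref{E:bTheta}), they have the triples $(f,f',f'')$ equal to
\[
(Q,\,1+Q,\,1+Q)\,u^+,\qquad(0,\,1,\,1+Q^{-1})\,u^-,\qquad(1,\,1,\,1-\gamma^{2m})\,u,
\]
with $u$ arbitrary. The matrix formed by these three rows has determinant $Q^{-1}(1-\gamma^{2m}\eta^{2m})$, which is invertible.\qed

Fix $V=V_i(z)$, with lowest weight $\mu$ and highest weight $\lambda$. Put $\kappa'_j=q^{-(\al_j,\mu)}\kappa_j$, and let $\widehat\F_{\kappa'}$ be the completion of $\F_{\kappa'}$ with respect to the degree. We define two operators $\F_\kappa\to\widehat\F_{\kappa'}$ of the form
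\[
\phi(z)=\exp\Bigl(\sum_{m>0}a_{-m}z^m\Bigr)\,o\,\exp\Bigl(\sum_{m>0}a_mz^{-m}\Bigr)
\]
by requiring $\phi(z)Y=\rho\,Y\phi(z)$, with $\rho$ as in the following table (where $i_k=j$).
\[
\begin{array}{c|cccc}
Y&\psi_j^-(w)&X_k(w),\ k\le L&X_k(w),\ k>L&\psi_j^+(w)\\ \hline
\phi^{\rm I}&\psi_j^-(w;v_-)&1&1&\psi_j^+(\gamma^{-2}w;v_-)\\
\phi^{\rm II}&\psi_j^-(\gamma^{-1}w;v_+)&\psi_j^-(\gamma^{-1}w;v_+)&\psi_j^+(\gamma^{-1}w;v_+)&\psi_j^+(\gamma^{-1}w;v_+)
\end{array}
\]
That is, the commutators of $a_m$ with the bosons in $Y$ are read off from $\log\bar\rho$, and $o$ accounts for the constant terms.

The bosons $a_m$ exist by Proposition \ref{P:aux}, and we take $a_m=0$ if $r_i\nmid m$. For $\phi^{\rm I}$ let $o=\iota$, the map which sends $|\kappa\rangle$ to $|\kappa'\rangle$ and commutes with all generators other than the $K_j$. For $\phi^{\rm II}$ let $o=d^{-1}G\iota$, where $G$ multiplies a monomial of weight $\nu$ in the $t_k$ by $q^{(\nu,\mu)}$. This gives the right constant terms by (\ref{E:DX}), since $d$ has weight $\lambda-\mu$.

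\begin{theorem}\label{T:vo}
At every noncritical level, and for all $i\in I$, $z\in\kk^\times$ and $\kappa$, there are unique homomorphisms of $U$-modules
\[
\Phi^{\rm I}(z):\F_\kappa\to\widehat\F_{\kappa'}\otimes V_i(z),\qquad
\Phi^{\rm II}(z):\F_\kappa\to V_i(z)\otimes\widehat\F_{\kappa'}
\]
such that the $v_-$-component of $\Phi^{\rm I}(z)$ is $\phi^{\rm I}(z)$ and the $v_+$-component of $\Phi^{\rm II}(z)$ is $\phi^{\rm II}(z)$. The other components arise from these by iterated $q$-commutators with Chevalley generators.
\end{theorem}

\pf Take $\phi=\phi^{\rm I}(z)$. Let $U$ act on ${\rm Hom}(\F_\kappa,\widehat\F_{\kappa'})$ from the right by $\phi\triangleleft x=\sum S(x_{(1)})\phi\,x_{(2)}$, so that
\begin{equation}\label{E:ad}
\phi\,x=\sum x_{(1)}(\phi\triangleleft x_{(2)}).
\end{equation}
A type I vertex operator is the same as a map of right modules from $V^*$ to this space. Hence it suffices to prove that $M=\phi\triangleleft U$ is isomorphic to $V^*$, with $\phi$ corresponding to the covector $v_-^*$ dual to $v_-$.

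The operator $\phi$ commutes with $N^+$. By Proposition \ref{P:cop},
\[
\phi\triangleleft x=\sum S(x_{(1)})x_{(2)}\,\phi=0\qquad\mbox{for }x=x^+_{j,m}.
\]
Then (\ref{E:ad}) gives $[\phi,h_{j,m}]=\gamma^{2m}\phi\triangleleft h_{j,m}$ and $[\phi,h_{j,-m}]=\phi\triangleleft h_{j,-m}$ for $m>0$. By the table, $\phi\triangleleft\psi_j^\pm(w)=\psi_j^\pm(w;v_-)\phi$.

Next we show that the $f_j$ $(j\in I)$ act nilpotently on $\phi$. For $j\ne i$, $\phi$ commutes with $K_j$, $P_j$ and $P'_j$, so $\phi\triangleleft f_j=0$. Put $n=1$ if $i$ is ordinary and $n=2$ if $i$ is special. Then
\begin{equation}\label{E:serre}
\phi\triangleleft f_i^{\,n+1}=\sum_{s=0}^{n+1}(-1)^s\begin{bmatrix}n+1\\ s\end{bmatrix}_{q_i}f_i^{\,s}\,\phi\,f_i^{\,n+1-s}.
\end{equation}
Regard $\phi(z)$ as a field of a new colour $\star$, with $g_{i\star}(u)=(\hat q_i^{-1}-u^{r_i})/(1-\hat q_i^{-1}u^{r_i})$. After a rescaling of $z$, the table and (\ref{E:fund}) give
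\[
\phi(z)P_i(w)=g_{i\star}(w/z)^{-1}P_i(w)\phi(z),\qquad
P'_i(w)\phi(z)=g_{i\star}(z/w)^{-1}\phi(z)P'_i(w).
\]
There are no contractions in the order $P_i,\phi,P'_i$.

As in Proposition \ref{P:sum}(a), the coefficients of products of one $\phi$ with any number of $x_i^-$ therefore lie in the algebra $\Sh^-$ for the two colours $i,\star$. If $i$ is ordinary, this is the algebra of type $A_2^{(1)}$, with parameter $q_i$ and variables $z^{r_i}$. If $i$ is special, it is the algebra of type $A_4^{(2)}$. In both cases (\ref{E:serre}) is a Serre relation of that type. So it vanishes by Proposition \ref{P:pair}.

It follows that the $e_j$ and $f_j$ $(j\in I)$ are locally nilpotent on $M$. As $M$ is spanned by words in the $x^-_{j,m}$ applied to $\phi$, its weights lie in the convex hull of $W\mu$, and $\phi$ spans its weight space. Thus $M$ is integrable and is generated by an extremal vector of level zero fundamental weight.

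By Kashiwara's theorem \cite[Theorem 5.17]{Kas}, such a module is a quotient of the affinization of a finite dimensional simple module. Since its extremal weight space is one dimensional, it is simple. The eigenvalues of the $\psi_j^\pm(w)$ now identify $M$ with $V^*$.

For $\phi=\phi^{\rm II}(z)$ use the right action $\phi\triangleleft x=\sum S^{-1}(x_{(2)})\phi\,x_{(1)}$, for which $\phi\,x=\sum x_{(2)}(\phi\triangleleft x_{(1)})$. By the table, Proposition \ref{P:F}(b) and its image under $\tau$, the operator $\phi$ commutes with all $P_j$ and $P'_j$, hence with $N^-$. Proposition \ref{P:cop} gives
\[
\phi\triangleleft x^-_{j,m}=0,\qquad [\phi,h_{j,m}]=\gamma^m\,\phi\triangleleft h_{j,m}\quad(m\ne0).
\]
So $\phi\triangleleft\psi_j^\pm(w)=\psi_j^\pm(w;v_+)\phi$.

For $j\ne i^*$ we have $\phi\triangleleft e_j=0$. The fields $E_{i^*},\phi,E'_{i^*}$ have no contractions in this order, and by (\ref{E:low}) they are exchanged with the factor $g_{i\star}$ after a rescaling of $z$. The argument above, with $\Sh^+$ in place of $\Sh^-$, gives $\phi\triangleleft e_{i^*}^{\,n+1}=0$. The proof ends as before.\qed

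\end{document}
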